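\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\te}{{\theta}}
\newcommand{\Om}{{\Omega}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\sig}{{\sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
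\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\spr}{spr}

\begin{document}
\title[Limit theorems for skew products]{A short proof of limit theorems for skew products with expanding fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof of Hafouta's central limit, local limit and renewal theorems for skew products $T(\om,x)=(\te\om,T_\om x)$ with expanding fiber maps. The complex Ruelle--Perron--Frobenius theorem is not used, and no eigenvalue is perturbed. The Gaussian bound at small frequencies is deduced from contraction at large frequencies by raising a function to a power, and the renewal constant is read off from a telescoping sum. The hypotheses become weaker along the way. The local limit theorem needs no assumption on the variance, while the renewal theorem needs no rate of mixing in the base and holds on almost every fiber.
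\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Local limit theorems (LLT) and renewal theorems for a single expanding map are usually derived by following the leading eigenvalue of a twisted transfer operator as the frequency $t$ moves away from $0$ (see \cite{GH} and \cite{HH}). For random maps there is no single operator, and a substitute for this eigenvalue has to be constructed. This was done with complex cones in \cite{HK}, where the outcome is called the random complex Ruelle--Perron--Frobenius (RPF) theorem, and with the multiplicative ergodic theorem in \cite{DFGV}. The LLT for sequential systems in \cite{DH} also relies on a complex RPF theorem. The recent paper \cite{BH} reduces quenched LLT's to annealed bounds on characteristic functions, which are then verified spectrally.

In \cite{Ha} Hafouta proved an annealed central limit theorem (CLT), LLT and renewal theorem for skew products whose base map returns often enough to the vicinity of a periodic orbit. His proof treats small and large frequencies separately. For small $t$ it combines the complex RPF theorem, an expansion of the random pressure and a tail assumption on the fiberwise variance. The renewal theorem then requires an analysis of the singularity at $t=0$ of a series of products of random eigenvalues. In this paper we prove the same theorems without these steps. From the thermodynamic formalism we take only the classical RPF theorem for positive operators, which does not involve the observable and is needed already to define the measure.

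Two observations make this possible. The first is that small frequencies are controlled by large ones. If a function $g$ is bounded by $1$ and has H\"older constant $O(|t|)$, then for $k$ of order $1/|t|$ the power $g^k$ has bounded H\"older norm. Near the periodic orbit, the transfer operator at the frequency $kt$ therefore shrinks $g^k$ by a fixed factor. The inequality
\begin{equation}\label{power}
1-|\bbE Z^k|\leq k^2\big(1-|\bbE Z|\big),\qquad |Z|\leq1,
\end{equation}
then shows that the operator at the frequency $t$ shrinks $g$ by a factor $1-ct^2$. This gives one estimate for all $t$ in a bounded range (Proposition \ref{Key}), and the LLT follows by Fourier inversion.

The second observation is that the renewal theorem needs no information near $t=0$. Decay at the nonzero frequencies forces every limit of translates of the renewal measure to be a multiple of Haar measure. The multiple is found by testing against a slowly varying function, for which the renewal series almost telescopes (Lemma \ref{Window}). The argument runs on each fiber, so it gives a quenched renewal theorem. It is noted in \cite{Ha} that no such theorem was available, and we are not aware of a later one.

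Several of the ingredients are borrowed. The use of a periodic orbit (Lemma \ref{Large}) comes from \cite{HK} and \cite{Ha}. Norms which depend on the frequency go back to Dolgopyat \cite{Do}, and contracting blocks for such operators are central in \cite{DH}. For characteristic functions, inequalities like \eqref{power} and their use in passing from large to small $t$ are classical (see Cram\'er \cite{Cr} and Heathcote and Pitman \cite{HP}). Our contribution at this point is to apply them to the unit ball of a frequency dependent norm, which makes them usable for dependent summands. The CLT is essentially due to Kifer \cite{Ki98}, and we prove it by Gordin's method \cite{Go}. Identifying vague limits as multiples of Haar measure is a standard device (see \cite[Ch.~XI]{Fe} and \cite[Ch.~10]{Br}), and the telescoping argument is a form of Wald's identity.

\section{Preliminaries and main results}\label{sec2}
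Let $\te$ be an ergodic measure preserving map of a complete probability space $(\Om,\cF,P)$, and let $(\cX,\rho)$ be a compact metric space. Let $T_\om:\cX\to\cX$ be continuous surjections such that $T(\om,x)=(\te\om,T_\om x)$ is measurable, and put $T_\om^n=T_{\te^{n-1}\om}\circ\cdots\circ T_\om$. Fix $\al\in(0,1]$, and let $\cH$ be the Banach algebra of functions $g:\cX\to\bbC$ with finite norm
\[
\|g\|=\|g\|_\infty+v(g),\qquad v(g)=\sup_{x\neq x'}\frac{|g(x)-g(x')|}{\rho^\al(x,x')}.
\]
This norm is equivalent to the one in \cite{Ha}, where only nearby points are compared.

Let $\phi,u:\Om\times\cX\to\bbR$ be measurable. For a function $g$ on $\Om\times\cX$ we write $g_\om=g(\om,\cdot)$, $S_ng=\sum_{j=0}^{n-1}g\circ T^j$ and $S_n^\om g=(S_ng)_\om$. For real $t$ set
\[
\cL_t^\om g(x)=\sum_{y\in T_\om^{-1}\{x\}}e^{\phi_\om(y)+itu_\om(y)}g(y),\qquad
\cL_t^{\om,n}=\cL_t^{\te^{n-1}\om}\circ\cdots\circ\cL_t^\om.
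\]
The following assumption is always in force. It restates Assumptions 2.1--2.3 of \cite{Ha}.

\begin{assumption}\label{Maps}
There are constants $\xi>0$, $\Lambda>1$ and integers $n_*,D\geq1$ such that $P$-a.s.:

(i) $T_\om^{n_*}$ maps every ball of radius $\xi$ onto $\cX$;

(ii) every point has at most $D$ preimages under $T_\om$, and if $\rho(x,x')<\xi$ then there is a bijection $y\mapsto y'$ from $T_\om^{-1}\{x\}$ to $T_\om^{-1}\{x'\}$ with $\rho(y,y')\leq\Lambda^{-1}\rho(x,x')$;

(iii) $\|\phi_\om\|\leq D$ and $\|u_\om\|\leq D$.

\noindent In addition, $(\om,x)\mapsto\cL_t^\om g_\om(x)$ is measurable whenever $g$ is.
\end{assumption}

\subsection{Results for invertible base maps}
Suppose that $\te$ is invertible. Let $\mu=\int\mu_\om\,dP(\om)$ be the $T$-invariant Gibbs measure of $\phi$, whose definition is recalled in Section \ref{sec3}, and put $\bar u_\om=u_\om-\mu_\om(u_\om)$.

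\begin{theorem}[Central limit theorem]\label{CLT}
There is a constant $\sig\geq0$ such that $n^{-1}\mu_\om\big((S_n^\om\bar u)^2\big)\to\sig^2$, $P$-a.s. It vanishes if and only if $\bar u=q-q\circ T$ for some $q\in L^2(\mu)$. Under $\mu$, the sequence $n^{-1/2}S_n\bar u$ converges in distribution to $N(0,\sig^2)$.
\end{theorem}

For the finer theorems there are two cases. In the \emph{non-lattice case} we set $h=0$ and $\cT_h=I=\bbR$, and $\ka_h$ is the Lebesgue measure. In the \emph{lattice case} $u_\om$ takes values in $\cT_h=h\bbZ$ for some $h>0$ and almost all $\om$, we set $I=(-2\pi/h,2\pi/h)$, and $\ka_h$ gives mass $h$ to each point of $h\bbZ$.

\begin{assumption}\label{Per}
$\Om$ is a topological space whose Borel sets belong to $\cF$, and there are $\om_0\in\Om$ and $n_0\geq1$ with $\te^{n_0}\om_0=\om_0$ and the following properties.

(i) For each $j$ and each compact $J\subset\bbR$, we have $\sup_{t\in J}\|\cL_t^\om-\cL_t^{\te^j\om_0}\|\to0$ as $\om\to\te^j\om_0$.

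(ii) The spectral radii on $\cH$ of the operators $R_t=\cL_t^{\om_0,n_0}$ satisfy $\spr(R_t)<\spr(R_0)$ for all $t\in I\setminus\{0\}$.

(iii) Every tube has positive probability. Here a \emph{tube of length $m$} is a set
\[
\Gam=\bigcap_{j=0}^{m-1}\te^{-j}O_{j\bmod n_0},
\]
where $m$ is a positive multiple of $n_0$ and $O_j$ is an open neighborhood of $\te^j\om_0$.
\end{assumption}

We write $N_n^\Gam(\om)=\sum_{j=0}^{n-1}\bbI_\Gam(\te^j\om)$ for the number of visits to $\Gam$. Let $\cD$ be the space of continuous functions $g:\bbR\to\bbC$ with $\|g\|_\cD=\sum_{k\in\bbZ}\sup_{[k,k+1]}|g|<\infty$, and put $g_a(s)=g(s-a)$.

\begin{theorem}[Local limit theorem]\label{LLT}
Suppose that Assumption \ref{Per} holds, that $\mu_\om(u_\om)=0$ a.s., and that for every tube $\Gam$ there is $c>0$ with
\begin{equation}\label{Visits}
P\{N_n^\Gam\leq cn\}=o(n^{-1/2}).
\end{equation}
Then $\sig>0$, and for every $g\in\cD$,
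\[
\lim_{n\to\infty}\sup_{a\in\cT_h}\Big|\sig\sqrt{2\pi n}\,\mu\big(g(S_nu-a)\big)-\ka_h(g)e^{-\frac{a^2}{2n\sig^2}}\Big|=0.
\]
\end{theorem}

\begin{theorem}[Renewal theorem]\label{Ren}
Suppose that Assumption \ref{Per} holds and that $\mu_\om(u_\om)=\gam$ a.s.\ for a constant $\gam>0$. Let $f\geq0$ be measurable, with $f_\om\in\cH$ a.s., and define measures on $\bbR$ by
\[
U_\om(E)=\sum_{n\geq1}\mu_\om\big(f_\om\bbI_E(S_n^\om u)\big),\qquad U=\int U_\om\,dP(\om).
\]

(i) There is a constant $C$ such that $P$-a.s., for every $g\in\cD$, we have $U_\om(|g|)\leq C\|f_\om\|_\infty\|g\|_\cD$ and
\[
\lim_{a\to-\infty}U_\om(g_a)=0,\qquad\lim_{\cT_h\ni a\to\infty}U_\om(g_a)=\frac{\mu_\om(f_\om)}{\gam}\ka_h(g).
\]

(ii) If $\int\|f_\om\|_\infty\,dP<\infty$, then $U$ is a Radon measure, and for every $g\in\cD$ we have $U(|g|)<\infty$ and
\[
\lim_{a\to-\infty}U(g_a)=0,\qquad\lim_{\cT_h\ni a\to\infty}U(g_a)=\frac{\mu(f)}{\gam}\ka_h(g).
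\]
\end{theorem}

\begin{remark}
These results contain Theorems 2.4, 2.7 and 2.8 of \cite{Ha}. The test functions there are continuous and $o(|s|^{-2})$ or $o(|s|^{-4})$ as $|s|\to\infty$, so they belong to $\cD$. Assumption 2.6 there includes the bound $P\{N_n^\Gam\leq cn\}=O(n^{-\beta})$. For any $\beta>0$ this implies Assumption \ref{Per}(iii), and for $\beta>\frac12$ it implies \eqref{Visits}. We do not need the rest of that assumption, which concerns the variance. In the renewal theorem we also dispense with $\beta>1$, with the $L^p$ condition on $\|f_\om\|$ and with the constancy of $\mu_\om(f_\om)$.

Three points in the statements of \cite{Ha} need to be read with care. First, Assumption \ref{Per}(ii) appears there as $\spr(R_t)<1$. The estimates in \cite[Section 3.2]{Ha} presuppose a normalization in which $\|\cL_0^{\om,n}\|$ stays between two positive constants. Then $\spr(R_0)=1$ by (i) and (iii), so the two conditions agree. Some normalization is necessary, since subtracting a constant from $\phi$ does not change $\mu$. Second, the lattice points are given unit mass there, which is the right constant when $h=1$, and $a$ must tend to $+\infty$ along the lattice. Third, when $\sig=0$ the distribution functions in the CLT need not converge at the discontinuity point $0$.
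\end{remark}

\subsection{The non-invertible case}
Now let $\te$ be possibly non-invertible. As in \cite[Section 2.2]{Ha}, suppose that there is a probability measure $\bm$ of full support on $\cX$ such that $P$-a.s.\ $e^{-\phi_\om}$ is the Jacobian of $T_\om$, that is, $\bm(F\cL_0^\om g)=\bm(g\cdot F\circ T_\om)$ for bounded Borel $F$ and $g$. Suppose also that almost all $T_\om$ preserve one probability measure $\bar h\bm$, where $\bar h\geq0$ is continuous. The next result contains \cite[Theorem 2.9]{Ha}.

\begin{theorem}\label{NonInv}
In these circumstances Theorems \ref{CLT}, \ref{LLT} and \ref{Ren} hold with $\mu_\om=\bar h\bm$.
\end{theorem}

\section{Random real RPF theorem and norm estimates}\label{sec3}
Until Section \ref{Reduction} the map $\te$ is invertible. We discard a null set, so that all almost sure statements hold along the orbit of $\om$. The letters $C$ and $c$ denote positive constants which do not depend on $\om$, $n$ or $t$.

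The Gibbs measure is defined by the following classical theorem on positive operators (see \cite{Ki92} and \cite{MSU}; for the exact hypotheses used here, see the real case in \cite[Ch.~5]{HK}).

\begin{theorem}\label{RPF}
There are measurable families of numbers $\la_\om>0$, positive functions $\bh_\om$ and probability measures $\nu_\om$, and constants $C$ and $\del\in(0,1)$, such that $P$-a.s.
\[
\cL_0^\om\bh_\om=\la_\om\bh_{\te\om},\quad(\cL_0^\om)^*\nu_{\te\om}=\la_\om\nu_\om,\quad\nu_\om(\bh_\om)=1,\quad\|\bh_\om\|+\|1/\bh_\om\|\leq C,
\]
and, with $\la_{\om,n}=\la_\om\cdots\la_{\te^{n-1}\om}$, for all $g\in\cH$ and $n\geq0$,
\begin{equation}\label{Conv}
\big\|\la_{\om,n}^{-1}\cL_0^{\om,n}g-\nu_\om(g)\bh_{\te^n\om}\big\|\leq C\del^n\|g\|.
\end{equation}
\end{theorem}

We may take $\del\geq\Lambda^{-\al}$. Put $\mu_\om=\bh_\om\nu_\om$ and
\[
\cA_t^{\om,n}g(x)=\frac{\cL_t^{\om,n}(\bh_\om g)(x)}{\la_{\om,n}\bh_{\te^n\om}(x)}=\sum_{T_\om^ny=x}p_n^\om(y)e^{itS_n^\om u(y)}g(y),
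\]
where $p_n^\om=e^{S_n^\om\phi}\bh_\om/(\la_{\om,n}\bh_{\te^n\om}\circ T_\om^n)$. The weights $p_n^\om(y)$ in this sum add up to $1$, so $\|\cA_t^{\om,n}g\|_\infty\leq\|g\|_\infty$. Theorem \ref{RPF} gives
\begin{gather}
\mu_{\te^n\om}(F\cA_0^{\om,n}g)=\mu_\om(g\cdot F\circ T_\om^n)\quad\text{for bounded Borel $F$ and $g$},\label{Dual}\\
\|\cA_0^{\om,n}g-\mu_\om(g)\|\leq C\del^nv(g).\label{Mix}
\end{gather}
In \eqref{Mix} we could replace $\|g\|$ by $v(g)$ because adding a constant to $g$ does not change the left hand side. By \eqref{Dual},
\begin{equation}\label{Char}
\big|\mu_\om(ge^{itS_n^\om u})\big|\leq\|\cA_t^{\om,n}g\|_\infty.
\end{equation}

\subsection{Distortion estimates}
Let $\rho(x,x')<\xi$. Iterating Assumption \ref{Maps}(ii), we pair the preimages of $x$ and $x'$ under $T_\om^n$ so that $\rho(T_\om^jy,T_\om^jy')\leq\Lambda^{j-n}\rho(x,x')$ for $0\leq j\leq n$. Summing a geometric series gives
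\begin{equation}\label{Dist}
|S_n^\om u(y)-S_n^\om u(y')|+|\ln p_n^\om(y)-\ln p_n^\om(y')|\leq C\rho^\al(x,x').
\end{equation}
We compare $\cA_t^{\om,n}g(x)$ with $\cA_t^{\om,n}g(x')$ term by term, and use the supremum bound when $\rho(x,x')\geq\xi$. This yields the usual Lasota--Yorke inequality
\begin{equation}\label{LY}
\|\cA_t^{\om,n}g\|\leq C(1+|t|)\big(\del^nv(g)+\|g\|_\infty\big).
\end{equation}
We need a version with a factor $|t|$ in front of $\|g\|_\infty$.

\begin{lemma}\label{LYt}
For every $b>0$ there is $K>0$ such that for $|t|\leq b$, $n\geq0$ and $g\in\cH$,
\[
v(\cA_t^{\om,n}g)\leq\tfrac14K\big((n+1)\del^nv(g)+|t|\,\|g\|_\infty\big).
\]
\end{lemma}
\begin{proof}
Write
\[
\cA_t^{\om,n}g=\cA_0^{\om,n}g+\sum_{j=0}^{n-1}\cA_0^{\te^j\om,n-j}\Big(\big(e^{itu_{\te^j\om}}-1\big)\cA_t^{\om,j}g\Big).
\]
We have $\|e^{itu_\om}-1\|\leq D|t|$. By \eqref{Mix} and \eqref{LY}, the $j$-th summand has H\"older constant at most $C(1+b)|t|\del^{n-j}(\del^jv(g)+\|g\|_\infty)$. The first term has H\"older constant at most $C\del^nv(g)$. Adding these bounds proves the lemma.
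\end{proof}

\subsection{Norm estimates for large $t$}
In the rest of this section Assumption \ref{Per} holds.

\begin{lemma}\label{Large}
Let $J\subset I\setminus\{0\}$ be compact and let $\ve>0$. There are tubes $\Gam$ of arbitrarily large length $m$ such that $\|\cA_t^{\om,m}\|\leq\ve$ for almost all $\om\in\Gam$ and all $t\in J$.
\end{lemma}
\begin{proof}
By \eqref{Conv} we have $\|\cL_0^{\om,m}\|\leq C\la_{\om,m}$, and so
\begin{equation}\label{Ratio}
\|\cA_t^{\om,m}\|\leq C\|\cL_t^{\om,m}\|/\|\cL_0^{\om,m}\|.
\end{equation}
The map $t\mapsto\cL_t^\om$ is norm continuous for almost all $\om$. By Assumption \ref{Per}(iii), such $\om$ exist in every neighborhood of $\te^j\om_0$. Hence $t\mapsto R_t$ is norm continuous, by Assumption \ref{Per}(i).

For each $t\in J$ there is $s$ with $\|R_t^s\|<\spr(R_0)^s$, and this inequality persists near $t$. Submultiplicativity and compactness give
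\[
\sup_{t\in J}\frac{\|R_t^s\|}{\|R_0^s\|}\leq\sup_{t\in J}\frac{\|R_t^s\|}{\spr(R_0)^s}\longrightarrow0\quad\text{as }s\to\infty.
\]
Fix a large $s$ and put $m=sn_0$. By shrinking the neighborhoods $O_j$ we can make $\cL_t^{\om,m}$ as close to $R_t^s$ as we wish, uniformly in $\om\in\Gam$ and $t\in J\cup\{0\}$. Now apply \eqref{Ratio}.
\end{proof}

\subsection{Norm estimates for all $t$}
We first verify \eqref{power}. For $|z|\leq1$ we have $|1-z^k|\leq k|1-z|$ and $1-|z|^{2k}\leq k(1-|z|^2)$. Since $2(1-\Re z)=|1-z|^2+1-|z|^2$, it follows that $1-\Re z^k\leq k^2(1-\Re z)$. To obtain \eqref{power}, multiply $Z$ by a constant of modulus one so that $\bbE Z\geq0$, and take expectations.

\begin{proposition}\label{Key}
For every positive $b\in I$ there are a tube $\Gam$ and constants $C,c>0$ such that $P$-a.s., for $0<|t|\leq b$, $n\geq1$ and $g\in\cH$,
\[
\|\cA_t^{\om,n}g\|_\infty\leq C\Big(\|g\|_\infty+\frac{v(g)}{|t|}\Big)e^{-ct^2N_n^\Gam(\om)}.
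\]
\end{proposition}
\begin{proof}
Take $K$ from Lemma \ref{LYt} and consider the norm
\[
\|g\|_t=\max\Big(\|g\|_\infty,\frac{v(g)}{K|t|}\Big).
\]
If $\|g\|_t\leq1$, that lemma gives
\begin{equation}\label{Half}
\frac{v(\cA_t^{\om,n}g)}{K|t|}\leq\frac{K(n+1)\del^n+1}4.
\end{equation}
The right hand side is bounded in $n$, and it is at most $\frac12$ when $n\geq m_0$, for some $m_0$. Thus $\|\cA_t^{\om,n}\|_t\leq C$ for all $n$, and $\|\cA_t^{\om,n}\|_t\leq1$ for $n\geq m_0$.

Apply Lemma \ref{Large} with $J=\{b/2\leq|t|\leq b\}$ and $\ve=1/(2+2Kb)$, to get a tube $\Gam$ of length $m\geq m_0$. We claim that
\begin{equation}\label{Gain}
\|\cA_t^{\om,m}\|_t\leq1-\frac{t^2}{2b^2}\qquad\text{for }\om\in\Gam\text{ and }0<|t|\leq b.
\end{equation}
Let $\|g\|_t\leq1$ and $k=\lfloor b/|t|\rfloor$, so that $kt\in J$. Then $\|g^k\|\leq1+kv(g)\leq1+Kb$. Fix $x\in\cX$, choose a preimage $y$ of $x$ under $T_\om^m$ with probability $p_m^\om(y)$, and put $Z=e^{itS_m^\om u(y)}g(y)$. Then $|Z|\leq1$,
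\[
\bbE Z=\cA_t^{\om,m}g(x)\quad\text{and}\quad|\bbE Z^k|=\big|\cA_{kt}^{\om,m}(g^k)(x)\big|\leq\ve\|g^k\|\leq\tfrac12.
\]
By \eqref{power}, $|\cA_t^{\om,m}g(x)|\leq1-1/(2k^2)\leq1-t^2/(2b^2)$. The last number is at least $\frac12$, so together with \eqref{Half} this proves \eqref{Gain}.

Now let $n\geq m$; for $n<m$ it suffices to enlarge $C$. Among the times $j<n$ with $\te^j\om\in\Gam$, at least $N_n^\Gam(\om)/m$ have the same residue $r\in[0,m)$ modulo $m$. Split $[0,n)$ into $[0,r)$, consecutive blocks of length $m$, and a final piece of length less than $m$. In the norm $\|\cdot\|_t$ the first piece contributes a factor at most $C$, and each block a factor at most $1$. At least $N_n^\Gam(\om)/m-1$ of the blocks satisfy \eqref{Gain}. The final piece does not increase the supremum norm. Therefore
\[
\|\cA_t^{\om,n}g\|_\infty\leq2C\|g\|_t\exp\Big(-\frac{t^2N_n^\Gam(\om)}{2mb^2}\Big).\qedhere
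\]
\end{proof}

\section{Limit theorems}\label{sec4}

\subsection{Proof of the CLT}\label{SecCLT}
Define $\cA$ by $(\cA g)_{\te\om}=\cA_0^{\om,1}g_\om$. By \eqref{Dual} it is the dual of $g\mapsto g\circ T$ with respect to $\mu$. By \eqref{Mix} the function $q_0=\sum_{n\geq1}\cA^n\bar u$ is bounded. The bounded function $M=\bar u+q_0-q_0\circ T$ satisfies $\cA M=0$ and $S_n\bar u=S_nM+O(1)$. By \eqref{Dual} the summands of $S_n^\om M$ are orthogonal in $L^2(\mu_\om)$, and so
\begin{equation}\label{Var}
\|S_n^\om\bar u\|_{L^2(\mu_\om)}=\Big(\sum_{j=0}^{n-1}\mu_{\te^j\om}(M_{\te^j\om}^2)\Big)^{1/2}+O(1)\leq C\sqrt n.
\end{equation}
The ergodic theorem gives the first assertion of Theorem \ref{CLT}, with $\sig^2=\mu(M^2)$.

In the same way $\|S_n\bar u\|_{L^2(\mu)}=\sig\sqrt n+O(1)$. If $\bar u=q-q\circ T$ with $q\in L^2(\mu)$, these norms are bounded and $\sig=0$. If $\sig=0$, they are bounded, and any weak limit point $q$ of $n^{-1}\sum_{j=1}^nS_j\bar u$ satisfies $\bar u=q-q\circ T$.

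Next, $T$ is ergodic. Indeed, if $F=F\circ T$ is bounded and $g\in\cH$, then \eqref{Dual} and \eqref{Mix} give $\mu_\om(gF_\om)=\mu_\om(g)\mu_\om(F_\om)+O(\del^n)$ for all $n$. So $F$ coincides a.e.\ with the $\te$-invariant function $\mu_\om(F_\om)$, which is constant. Since $\cA M=0$, the functions $M\circ T^j$ form a stationary ergodic sequence of square integrable reverse martingale differences. The CLT for such sequences \cite{Bi,Go} states that $n^{-1/2}S_nM$ converges in distribution to $N(0,\mu(M^2))$. \qed

\subsection{Test functions}
In the lattice case we replace $u$ by $u/h$, and so assume from now on that $h=1$. For $\chi\in C_c(I)$ put $\check\chi(s)=\int\chi(t)e^{its}dt$. The following lemma serves both of the remaining theorems.

\begin{lemma}\label{Haar}
Let $\eta_j$ be positive measures on $\cT_h$ with $\sup_{j,s}\eta_j([s,s+1])<\infty$. Suppose that $\eta_j(\check\chi)\to0$ for every $\chi\in C_c^\infty(I\setminus\{0\})$. Then there is $\ell\geq0$ such that, along a subsequence, $\eta_j(g)\to\ell\ka_h(g)$ for all $g\in\cD$.
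\end{lemma}
\begin{proof}
A subsequence converges vaguely to a measure $\eta$ on $\cT_h$ whose mass on unit intervals is bounded. The uniform bound controls the tails, so $\eta_j(g)\to\eta(g)$ for all $g\in\cD$. The Fourier transform of $\eta$ is a distribution on $\bbR$, or on $\bbR/2\pi\bbZ$ in the lattice case, and by hypothesis it is supported at $0$. Hence $\eta$ has a polynomial density with respect to $\ka_h$. The bound on unit intervals forces this polynomial to be constant.
\end{proof}

\subsection{Proof of the LLT}
Put $\Phi_n(t)=\mu(e^{itS_nu})$ and fix a positive $b\in I$. By \eqref{Char}, Proposition \ref{Key} with $g=\one$, and \eqref{Visits},
\begin{equation}\label{Phi}
|\Phi_n(t)|\leq Ce^{-cnt^2}+o(n^{-1/2})\quad\text{uniformly in }|t|\leq b.
\end{equation}
Theorem \ref{CLT} gives $\Phi_n(t/\sqrt n)\to e^{-\sig^2t^2/2}$. Hence $e^{-\sig^2t^2/2}\leq Ce^{-ct^2}$ for all $t$, and so $\sig>0$.

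Let $\chi$ be continuous and supported in $[-b,b]$. The functions $\chi(t/\sqrt n)\Phi_n(t/\sqrt n)$ converge pointwise to $\chi(0)e^{-\sig^2t^2/2}$. By \eqref{Phi} they are dominated by a constant times $e^{-ct^2}$ plus a function whose integral is $o(1)$, so they converge in $L^1(\bbR)$. Let $\eta_{n,a}$ be $\sig\sqrt{2\pi n}$ times the law of $S_nu-a$ under $\mu$. Then, uniformly in $a\in\bbR$,
\begin{equation}\label{Band}
\begin{split}
\eta_{n,a}(\check\chi)&=\sig\sqrt{2\pi}\int\chi(t/\sqrt n)\Phi_n(t/\sqrt n)e^{-ita/\sqrt n}dt\\
&=2\pi\chi(0)e^{-\frac{a^2}{2n\sig^2}}+o(1).
\end{split}
\end{equation}
As $b$ is arbitrary, this holds for every $\chi\in C_c(I)$.

For $\chi(t)=\max(1-|t|,0)$ the function $\check\chi$ is the Fej\'er kernel $\psi(s)=2(1-\cos s)/s^2$. It belongs to $\cD$, is nonnegative, is at least $\frac12$ on $[0,1]$, and satisfies $\ka_h(\psi)=2\pi$ in both cases. Thus $\eta_{n,a}([s,s+1])\leq2\eta_{n,a+s}(\psi)\leq C$.

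Take any $a_n\in\cT_h$. By \eqref{Band}, Lemma \ref{Haar} applies to every subsequence of $\eta_{n,a_n}$, and it gives a further subsequence converging to some $\ell\ka_h$. Testing against $\psi$ shows that $e^{-a_n^2/(2n\sig^2)}\to\ell$ along it. Consequently $\eta_{n,a_n}(g)-\ka_h(g)e^{-a_n^2/(2n\sig^2)}\to0$ along the whole sequence, for every $g\in\cD$. Since the $a_n$ are arbitrary, Theorem \ref{LLT} follows. \qed

\subsection{Proof of the renewal theorem}
We now have $\bar u=u-\gam$. For an integer $m\geq1$ put
\[
w(s)=e^{-|s|/m^2},\qquad W(s)=\int_s^\infty w(r)\,dr,
\]
so that $W$ decreases from $2m^2$ to $0$. Given $\om$ and $a\in\bbR$, write $X_n=S_n^\om u-a$ and $\overline W=m^{-1}\sum_{j=0}^{m-1}W(X_j)$.

\begin{lemma}\label{Window}
There are constants $m_1$ and $C$ such that $P$-a.s., for all $m\geq m_1$, all $a\in\bbR$ and all bounded Borel functions $F$ on $\cX$,
\begin{gather}
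\sum_{n\geq0}\mu_\om(w(X_n))\leq\frac2\gam\mu_\om(\overline W),\label{W1}\\
\Big|\gam\sum_{n\geq0}\mu_\om(Fw(X_n))-\mu_\om(F\overline W)\Big|\leq Cm^{3/2}\|F\|_\infty.\label{W2}
\end{gather}
\end{lemma}
\begin{proof}
Put $G_n=\cA_0^{\om,n}(w(X_n))$ and $w_n=\mu_\om(w(X_n))=\mu_{\te^n\om}(G_n)$. Since $\ln w$ is $1$-Lipschitz, \eqref{Dist} gives $G_n(x)\leq CG_n(x')$ whenever $\rho(x,x')<\xi$. Moreover, by Assumption \ref{Maps}(i), every ball $B$ of radius $\xi$ satisfies
\[
\mu_\om(B)=\mu_{\te^{n_*}\om}(\cA_0^{\om,n_*}\bbI_B)\geq\inf p_{n_*}^\om\geq c,
\]
where we used that $\la_\om=\nu_{\te\om}(\cL_0^\om\one)\leq De^D$. Integrating over $x'$ with respect to $\mu_{\te^n\om}$, we get $\|G_n\|_\infty\leq Cw_n$. Hence, by \eqref{Dual} and \eqref{Var},
\[
\mu_\om\big(w(X_n)|X_{n+m}-X_n-m\gam|\big)=\mu_{\te^n\om}\big(G_n|S_m^{\te^n\om}\bar u|\big)\leq C\sqrt m\,w_n.
\]
Since $|X_{n+m}-X_n|\leq Dm$, between these two points $w$ equals $w(X_n)(1+O(1/m))$. Thus
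\[
W(X_n)-W(X_{n+m})=w(X_n)\big(X_{n+m}-X_n+O(1)\big).
\]
Multiply this by $F/m$, integrate, and sum over $0\leq n<L$. The left hand side telescopes, and we obtain
\begin{multline}\label{Tele}
\Big|\gam\sum_{n<L}\mu_\om(Fw(X_n))-\mu_\om(F\overline W)+\frac1m\sum_{j<m}\mu_\om(FW(X_{L+j}))\Big|\\
\leq\frac{C\|F\|_\infty}{\sqrt m}\sum_{n<L}w_n.
\end{multline}
Choose $m_1$ with $C/\sqrt{m_1}\leq\gam/2$. Taking $F=\one$ and using $W\geq0$ gives \eqref{W1}, and in particular $\sum_nw_n\leq4m^2/\gam$. By \eqref{Var} and Chebyshev's inequality, $X_L\to+\infty$ in $\mu_\om$-probability, so $\mu_\om(W(X_L))\to0$. Letting $L\to\infty$ in \eqref{Tele} gives \eqref{W2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ren}]
Apply \eqref{W1} with $m=m_1$. Since $w\geq e^{-1}$ on $[0,1]$,
\[
U_\om([a,a+1])\leq C\|f_\om\|_\infty\mu_\om(\overline W).
\]
Here $\mu_\om(\overline W)$ is at most $2m_1^2$, and it tends to $0$ as $a\to-\infty$. The first fact gives the bound on $U_\om(|g|)$. Together, the two facts give $U_\om(g_a)\to0$ as $a\to-\infty$, for every $g\in\cD$.

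Take tubes from Proposition \ref{Key} for a sequence of values of $b$ increasing to $\sup I$. For almost every $\om$, each of them satisfies $N_n^\Gam(\om)/n\to P(\Gam)>0$. Fix such an $\om$. By \eqref{Char} and Proposition \ref{Key}, the series $\sum_n\mu_\om(f_\om e^{itS_n^\om u})$ converges absolutely and uniformly on compact subsets of $I\setminus\{0\}$. So for $\chi\in C_c^\infty(I\setminus\{0\})$ the Riemann--Lebesgue lemma gives
\[
U_\om(\check\chi_a)=\int e^{-ita}\chi(t)\sum_{n\geq1}\mu_\om\big(f_\om e^{itS_n^\om u}\big)dt\longrightarrow0\quad\text{as }a\to\infty.
\]
By Lemma \ref{Haar}, every sequence $a_j\to\infty$ in $\cT_h$ has a subsequence along which $U_\om(g_{a_j})\to\ell\ka_h(g)$ for all $g\in\cD$, with some constant $\ell$.

To identify $\ell$, fix $m\geq m_1$ and pass to the limit in \eqref{W2} along this subsequence, with $F=f_\om$. The term $n=0$ tends to $0$, and $\overline W\to2m^2$ uniformly on $\cX$. Therefore
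\[
\big|\gam\ell\ka_h(w)-2m^2\mu_\om(f_\om)\big|\leq Cm^{3/2}\|f_\om\|_\infty.
\]
In both cases $\ka_h(w)/(2m^2)\to1$ as $m\to\infty$, so $\ell=\mu_\om(f_\om)/\gam$. This proves (i). Since $\|g_a\|_\cD\leq2\|g\|_\cD$, part (ii) follows from (i) by dominated convergence.
\end{proof}

\subsection{Reduction to the invertible case}\label{Reduction}
It remains to prove Theorem \ref{NonInv}. Invertibility was used only to obtain Theorem \ref{RPF} and, in Section \ref{SecCLT}, the CLT and the asymptotics of the $L^2$ norms of the sums. The coboundary criterion was deduced from these asymptotics without it. So it suffices to establish these three facts, with $(\la_\om,\bh_\om,\nu_\om)=(1,\bar h,\bm)$. They concern only the law of the stationary process $(T_{\te^n\om},\phi_{\te^n\om},u_{\te^n\om})_{n\geq0}$, which takes values in a Polish space. We may therefore pass to its natural two sided extension, where it remains only to identify the triple given by Theorem \ref{RPF}.

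By density, \eqref{Conv} implies that for every continuous $g$,
\[
\big\|\la_{\om,n}^{-1}\cL_0^{\om,n}g-\nu_\om(g)\bh_{\te^n\om}\big\|_\infty\to0.
\]
Integration against $\bm$ gives $\bm(g)/\la_{\om,n}=\nu_\om(g)\bm(\bh_{\te^n\om})+o(1)$. Dividing by the same relation for $g=\one$, and using that $\bh_\om$ is bounded below, we get $\nu_\om=\bm$. Hence $\la_\om=\bm(\cL_0^\om\one)=1$. The invariance of $\bar h\bm$ means that $\cL_0^\om\bar h=\bar h$ holds $\bm$-a.e., and so everywhere, by continuity and full support. Taking $g=\bar h$ above, we find that $\|\bar h-\bh_{\te^n\om}\|_\infty\to0$ a.s. A stationary sequence which tends to $0$ vanishes, so $\bh_\om=\bar h$ a.s. \qed

\begin{thebibliography}{99}
\bibitem{BH} S. Ben Ovadia and Y. Hafouta, \emph{Thermodynamic formalism out of equilibrium Part III: local limit theorem and statistical properties}, arXiv:2609.12104.
\bibitem{Bi} P. Billingsley, \emph{The Lindeberg--L\'evy theorem for martingales}, Proc. Amer. Math. Soc. 12 (1961), 788--792.
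\bibitem{Br} L. Breiman, \emph{Probability}, Addison-Wesley, 1968.
\bibitem{Cr} H. Cram\'er, \emph{Random Variables and Probability Distributions}, Cambridge Univ. Press, 1937.
\bibitem{Do} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998), 357--390.
\bibitem{DH} D. Dolgopyat and Y. Hafouta, \emph{Local limit theorems for expanding maps}, arXiv:2407.08690.
\bibitem{DFGV} D. Dragi\v{c}evi\'c, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, \emph{A spectral approach for quenched limit theorems for random expanding dynamical systems}, Comm. Math. Phys. 360 (2018), 1121--1187.
\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{Go} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. 10 (1969), 1174--1176.
\bibitem{GH} Y. Guivarc'h and J. Hardy, \emph{Th\'eor\`emes limites pour une classe de cha\^ines de Markov et applications aux diff\'eomorphismes d'Anosov}, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988), 73--98.
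\bibitem{Ha} Y. Hafouta, \emph{Limit theorems for some skew products with mixing base maps}, arXiv:1808.00735.
\bibitem{HK} Y. Hafouta and Yu. Kifer, \emph{Nonconventional Limit Theorems and Random Dynamics}, World Scientific, 2018.
\bibitem{HP} C. R. Heathcote and J. W. Pitman, \emph{An inequality for characteristic functions}, Bull. Austral. Math. Soc. 6 (1972), 1--9.
\bibitem{HH} H. Hennion and L. Herv\'e, \emph{Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness}, Lecture Notes in Math. 1766, Springer, 2001.
\bibitem{Ki92} Yu. Kifer, \emph{Equilibrium states for random expanding transformations}, Random Comput. Dynam. 1 (1992), 1--31.
\bibitem{Ki98} Yu. Kifer, \emph{Limit theorems for random transformations and processes in random environments}, Trans. Amer. Math. Soc. 350 (1998), 1481--1518.
\bibitem{MSU} V. Mayer, B. Skorulski and M. Urba\'nski, \emph{Distance Expanding Random Mappings, Thermodynamical Formalism, Gibbs Measures and Fractal Geometry}, Lecture Notes in Math. 2036, Springer, 2011.
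\end{thebibliography}
\end{document}
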